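\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\pol}{\mathcal{P}^g}
\newcommand{\reg}{\mathcal{R}^g}
\newcommand{\ct}{\mathcal{T}^g}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Integral curves through singularities of Whitham flows]{Integral curves through the singularities of hyperelliptic Whitham flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hauswirth, Kilian and Schmidt showed that the Whitham flow of hyperelliptic spectral curves can be continued through points where the meromorphic differential vanishes at a branch point. We give a short proof of their theorem. A linear change of the polynomial describing the differential confines the singularity to the motion of the branch points. Cauchy's formula and the contraction principle then yield the integral curves, together with their leading asymptotics.
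\end{abstract}
\maketitle

\section{Introduction}
In 1965, Gerald Whitham~\cite{W} described modulated wave trains of the KdV equation by letting the parameters of a periodic wave vary slowly. Flaschka, Forest and McLaughlin~\cite{FFM} later wrote the modulation equations as identities between meromorphic differentials on a varying spectral curve. A closely related identity is
$$\partial_t\omega=\dd\phi,$$
where $\omega$ is a meromorphic differential and $\phi$ a meromorphic function. It deforms the curve while keeping the periods of $\omega$ fixed. Grinevich and Schmidt~\cite{GS} used such flows to study moduli spaces of periodic solutions of soliton equations. They have since been applied to the classification of minimal annuli~\cite{HKS1}, and more recently to nodal spectral curves~\cite{O}.

In the hyperelliptic case the curve and $\omega$ are given by two polynomials $a$ and $b$, and the flow is singular where these have a common root. Hauswirth, Kilian and Schmidt~\cite[Theorem~3]{HKS} proved that an integral curve nevertheless passes through such a point. They add double points to the curve, parametrise the enlarged isoperiodic set by gluing and uniformisation, blow up twice, and apply the Stable Manifold Theorem to a rescaled vector field.

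We prove the same theorem directly from the differential equation, for any number of common roots of any orders. The idea is to replace $b$ by the polynomial part $p$ of $b\sqrt{a_0/a}$, where $a_0$ is the initial value of $a$. The equation for $p$ has no singularity. Suppose that the initial $b$ vanishes to order $\ell_j$ at the $j$-th root of $a_0$, and let $x_j$ be the displacement of this root. Cauchy's formula shows that, to leading order, the powers $x_j^{\ell_j+1}$ move with constant velocities and do not interact. The contraction principle takes care of the higher order terms.

Several ingredients have precedents. Laurent coefficients at a marked point are the usual coordinates of Krichever's Whitham hierarchy~\cite{K}, and the coefficients of $p$ are of this kind. Polynomial parts and contour integrals like ours are used by Konopelchenko, Mart\'inez Alonso and Medina~\cite{KMM} to study singular hodograph solutions. The weights $1/(\ell_j+1)$ and the binomial series of exponent $-\frac12$ already occur in~\cite[Section~6]{HKS}. Our integral equation is the standard device for an ODE with a regular singular point. No result of these papers is used in the proof.

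\subsection{Outline of Paper}
Sections~\ref{sec:spectral} and~\ref{sec:whitham} recall the spectral data and the Whitham flow of~\cite{HKS}. In Section~\ref{sec:param} we introduce the coordinates $(x,p)$ and rewrite the flow in them. The main Theorem~\ref{thm:main} is stated and proved in Section~\ref{sec:common}.

\section{Hyperelliptic spectral curves}\label{sec:spectral}
Fix $(\fa,\fb)\in\{0,1\}^2$. The values $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ belong to the KdV equation, the NLS equation, the sinh-Gordon equation and non-conformal harmonic maps to $\mathbb{S}^3$, respectively. Polynomials $a$ and $b$ of degrees
$$n=2g+(1-\fa)(1-\fb)\ge1\qquad\text{and}\qquad m=g+\fb+\fa\fb$$
define a curve and a differential by
$$\nu^2=\lambda^{(1-\fa)\fb}a(\lambda),\qquad\omega=\frac{b(\lambda)}{\lambda^{\fb+\fa\fb}\nu}\,\dd\lambda.$$
The marked points lie over $\lambda=\infty$ and, if $\fb=1$, over $\lambda=0$. Deformations will be described by a third polynomial $c$ of degree at most $g+1+\fa\fb=m+1-\fb$.

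We also fix an anti-holomorphic involution $\iota$ of the $\lambda$-sphere, which acts on these polynomials. There are three choices. For $\iota(\lambda)=\bar\lambda$ the polynomials $a^*,b^*,c^*$ are obtained by conjugating the coefficients. For $\fb=1$ we may also take $\iota(\lambda)=1/\bar\lambda$ with $\varepsilon=1$ or, if $m$ is even, $\iota(\lambda)=-1/\bar\lambda$ with $\varepsilon=(-1)^\fa$. In these two cases
\begin{equation}\label{eq:star}
a^*=\lambda^n\,\overline{a\circ\iota},\qquad b^*=-\varepsilon\lambda^m\,\overline{b\circ\iota},\qquad c^*=\varepsilon\lambda^m\,\overline{c\circ\iota}.
\end{equation}
The fixed points of $*$ are called \emph{real}.

For $\iota(\lambda)=\bar\lambda$ we call $a$ \emph{normalised} if it is monic. In the other two cases we require instead that the product of its highest and lowest coefficients is $1$. For real $a$ this says that both have modulus $1$, as in~\cite{HKS}. The normalisation is preserved by $*$.

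\begin{definition}
The space $\pol$ consists of the real pairs $(a,b)$ such that $a$ is normalised, $\omega$ has no residues at the marked points, and $a(0)b(0)\ne0$ if $\fb=1$. A pair in $\pol$ belongs to $\reg$ if all poles of $b/a$ in $\C$ are simple. It belongs to $\ct$ if the roots of $a$ are simple and none of them is a root of $b$.
\end{definition}

The residue condition is void for $\fa=0$. For $\fa=1$ it prescribes the second highest coefficient of $b$, and for $\fb=1$ also the second lowest, in terms of the other coefficients. Thus $\pol$ is a real submanifold of the vector space of all complex pairs.

\section{Deformations of spectral curves}\label{sec:whitham}
The Whitham flow is defined by
\begin{equation}\label{eq:exact}
\partial_t\omega=\dd\Big(\frac{c(\lambda)}{\lambda^{\fa\fb}\nu}\Big),
\end{equation}
where $\partial_t$ is taken at fixed $\lambda$. We write a dot for $\partial_t$ and a prime for $\partial_\lambda$. After clearing denominators, \eqref{eq:exact} becomes\footnote{For $(\fa,\fb)=(0,1)$ the formula printed in~\cite[Section~4.1]{HKS} omits the term $-ac$, which comes from the factor $\lambda$ in $\nu^2=\lambda a$. The term is needed for~\eqref{eq:exact} and for compatibility with~\eqref{eq:star}; compare~\cite[Lemma~2.2]{HOS}.}
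\begin{equation}\label{eq:whitham}
2a\dot b-\dot ab=Q,\qquad Q=\lambda^\fb(2ac'-a'c)-(1+\fa)\fb\,ac.
\end{equation}
Note that $\deg Q\le n+m$. If $c=c(a,b)$ is real and depends smoothly on $(a,b)$, then \eqref{eq:whitham} defines the \emph{Whitham vector field} of $c$ on $\ct$ (see~\cite[Theorem~1]{HKS}). Its integral curves are the solutions of~\eqref{eq:whitham} which lie in $\ct$.

Equation~\eqref{eq:whitham} also makes sense for complex polynomials, and it is invariant under $(a,b,c)\mapsto(a^*,b^*,c^*)$. This is clear for $\iota(\lambda)=\bar\lambda$. In the other two cases
$$Q=2a\big(\lambda c'-\tfrac m2c\big)-c\big(\lambda a'-\tfrac n2a\big),$$
and $f\mapsto\lambda f'-\frac k2f$ anticommutes with $f\mapsto\lambda^k\,\overline{f\circ\iota}$, as one checks on monomials. Hence both sides of~\eqref{eq:whitham} are transformed by the same map $f\mapsto-\varepsilon\lambda^{n+m}\,\overline{f\circ\iota}$.

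\section{A parametrisation of the spectral data}\label{sec:param}
Let $(a_0,b_0)\in\pol$, where $a_0$ has simple roots $\alpha_1,\ldots,\alpha_n$, and let $\Gamma$ be a circle enclosing these roots. The normalised complex polynomials near $a_0$ are parametrised by their roots $\lambda_j=\alpha_j+x_j$, with $x\in\C^n$ small:
$$a=a_0R^2,\qquad R(\lambda)=\rho(x)\prod_{k=1}^n\Big(1-\frac{x_k}{\lambda-\alpha_k}\Big)^{1/2}.$$
Here $\rho=1$ for $\iota(\lambda)=\bar\lambda$, and $\rho=\prod_k(1+x_k/\alpha_k)^{-1/4}$ otherwise. All powers are principal values. On and outside $\Gamma$, including at $\infty$, the function $R$ is holomorphic and has no zeros.

Let $[f]_+$ denote the polynomial part of the Laurent series of $f$ at $\infty$. For polynomials $b$ and $p$ of degree at most $m$ the relations
$$p=[b/R]_+\qquad\text{and}\qquad b=[pR]_+$$
are equivalent, since both say that $b-pR$ vanishes at $\infty$. Therefore $(x,p)$ are holomorphic coordinates on the complex pairs $(a,b)$ near $(a_0,b_0)$ with normalised $a$. The pair $(a_0,b_0)$ has coordinates $(0,b_0)$. From now on all pairs are taken from this chart.

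\begin{lemma}\label{lem:coordinates}
Equation~\eqref{eq:whitham} is equivalent to the system
\begin{equation}\label{eq:system}
\dot p=\Big[\frac{Q}{2aR}\Big]_+,\qquad b(\lambda_j)\,\dot x_j=-\lambda_j^\fb\,c(\lambda_j)\quad\text{for }j=1,\ldots,n.
\end{equation}
\end{lemma}
\begin{proof}
Put $E=2a\dot b-\dot ab-Q$. From $\dot a/a=2\dot R/R$ and $\dot a(\lambda_j)=-a'(\lambda_j)\dot x_j$ we get
$$\frac{E}{2aR}=\partial_t\Big(\frac bR\Big)-\frac{Q}{2aR},\qquad E(\lambda_j)=a'(\lambda_j)\big(b(\lambda_j)\dot x_j+\lambda_j^\fb c(\lambda_j)\big).$$
So the first equation in~\eqref{eq:system} says that $\deg E<n$, and the others say that $E$ vanishes at the $n$ distinct points $\lambda_j$. Together they are equivalent to $E=0$.
\end{proof}

\section{The flow through common roots of $a$ and $b$}\label{sec:common}
By Lemma~\ref{lem:coordinates} the only singular terms of the flow are the denominators $b(\lambda_j)$. Let $\ell_j\ge0$ be the order of vanishing of $b_0$ at $\alpha_j$, so that the common roots are the $\alpha_j$ with $\ell_j>0$. With $c_0=c(a_0,b_0)$ we set
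$$r_j=\ell_j+1,\qquad\kappa_j=\frac1{4^{\ell_j}}\binom{2\ell_j}{\ell_j}\frac{b_0^{(\ell_j)}(\alpha_j)}{\ell_j!}\ne0,\qquad v_j=-\frac{r_j\,\alpha_j^\fb\,c_0(\alpha_j)}{\kappa_j}.$$
The following is~\cite[Theorem~3]{HKS}, supplemented by the asymptotics of the branch points.

\begin{theorem}\label{thm:main}
Let $(a_0,b_0)\in\reg\setminus\ct$. Suppose that $a_0$ has simple roots and that $\iota$ fixes no common root of $a_0$ and $b_0$. Let $c$ be a smooth map from a neighbourhood of $(a_0,b_0)$ in $\pol$ to the real polynomials of degree at most $g+1+\fa\fb$, such that $c_0$ is non-zero at each common root. Then $(a_0,b_0)$ extends to a continuous family $(a_t,b_t)_{|t|<\epsilon}$ which for $t\ne0$ lies in $\ct$ and is a smooth integral curve of the Whitham vector field of $c$. The roots of $a_t$ satisfy $(\lambda_j-\alpha_j)^{r_j}=v_jt+o(t)$.
\end{theorem}

\begin{proof}
It suffices to construct the family for $t\ge0$. The other half is obtained by doing the same for $-c$ and reversing time. We first solve~\eqref{eq:whitham} with complex pairs, and then select a real solution. To this end we extend $c$ smoothly to all complex pairs near $(a_0,b_0)$. After replacing the extension by $\frac12\big(c(a,b)+c(a^*,b^*)^*\big)$ we have
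\begin{equation}\label{eq:equivariant}
c(a^*,b^*)=c(a,b)^*.
\end{equation}
Let $N$ be a common multiple of $r_1,\ldots,r_n$. We substitute
\begin{equation}\label{eq:scaling}
t=s^N,\qquad x_k=s^{N/r_k}\xi_k,\qquad p=b_0+s^Nq,
\end{equation}
with $\xi\in\C^n$ and a polynomial $q$ of degree at most $m$.

\begin{lemma}\label{lem:denominator}
We have $b(\lambda_j)=s^{N\ell_j/r_j}B_j(s,\xi,q)$, where $B_j$ is holomorphic near $\{s=0\}$ and $B_j(0,\xi,q)=\kappa_j\xi_j^{\ell_j}$.
\end{lemma}
\begin{proof}
Since $b-pR$ vanishes at $\infty$, Cauchy's formula gives
\begin{align*}
b(\lambda_j)&=\frac1{2\pi i}\oint_\Gamma\frac{pR}{\lambda-\lambda_j}\,\dd\lambda\\
&=\frac{\rho(x)}{2\pi i}\oint_\Gamma\frac{p(\lambda)}{\lambda-\alpha_j}\Big(1-\frac{x_j}{\lambda-\alpha_j}\Big)^{-1/2}\prod_{k\ne j}\Big(1-\frac{x_k}{\lambda-\alpha_k}\Big)^{1/2}\dd\lambda.
\end{align*}
This is holomorphic in $(s,\xi,q)$, and we need its Taylor series in $s$ up to the order $N\ell_j/r_j<N$. As $\rho(0)=1$ and $p=b_0+O(s^N)$, we may replace $\rho$ by $1$ and $p$ by $b_0$. Now expand the binomial series. The monomial $x_1^{e_1}\cdots x_n^{e_n}$ has order $N\sum_ke_k/r_k$ in $s$, and its coefficient is a multiple of
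$$I_e=\frac1{2\pi i}\oint_\Gamma\frac{b_0(\lambda)\,\dd\lambda}{(\lambda-\alpha_j)\prod_k(\lambda-\alpha_k)^{e_k}}.$$
Suppose that $\sum_ke_k/r_k\le\ell_j/r_j$. This sum is less than $1$, so $e_k\le\ell_k$ for all $k$. If $e_j<\ell_j$, then the integrand is a polynomial and $I_e=0$. If $e_j=\ell_j$, then all other $e_k$ are zero and $I_e=b_0^{(\ell_j)}(\alpha_j)/\ell_j!$. Hence only $x_j^{\ell_j}$ contributes. Its coefficient is $\kappa_j$, because $(1-z)^{-1/2}=\sum_\ell4^{-\ell}\binom{2\ell}{\ell}z^\ell$.
\end{proof}

Let $\eta\in\C^n$ have $\eta_j\ne0$ whenever $\ell_j>0$. By a \emph{ray with direction $\eta$} we mean a continuous family of complex pairs $(a_t,b_t)_{0\le t<\epsilon}$ in our chart which starts at $(a_0,b_0)$, is a smooth solution of~\eqref{eq:whitham} with $c=c(a_t,b_t)$ for $t>0$, and satisfies $t^{-1/r_j}x_j\to\eta_j$ as $t\to0$ for all $j$. Observe that $v_j\ne0$ whenever $\ell_j>0$, by the assumption on $c_0$.

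\begin{lemma}\label{lem:rays}
A ray with direction $\eta$ exists if and only if $\eta_j^{r_j}=v_j$ for all $j$. It is unique for small $t$, and $a_t$ and $b_t$ have no common root for small $t>0$.
\end{lemma}
\begin{proof}
For $\xi$ near $\eta$ we may use $w=(\xi_1^{r_1},\ldots,\xi_n^{r_n},q)$ as coordinates instead of $(\xi,q)$. By~\eqref{eq:scaling} we have $tw=(x_1^{r_1},\ldots,x_n^{r_n},p-b_0)$. For $\xi$ near $\eta$, bounded $q$ and small $s>0$, Lemma~\ref{lem:denominator} shows that
$$b(\lambda_j)\ne0\qquad\text{and}\qquad\frac{r_jx_j^{\ell_j}}{b(\lambda_j)}=\frac{r_j\xi_j^{\ell_j}}{B_j}\ne0.$$
Multiplying the equation for $x_j$ in~\eqref{eq:system} by this factor, we obtain the equivalent system
$$\frac{\dd}{\dd t}(tw)=F(t^{1/N},w),\qquad F=\bigg(\Big(-\frac{r_j\,\xi_j^{\ell_j}\lambda_j^\fb\,c(\lambda_j)}{B_j}\Big)_{j=1}^n,\ \Big[\frac{Q}{2aR}\Big]_+\bigg).$$
The function $F(s,w)$ is smooth up to $s=0$. There $(a,b)=(a_0,b_0)$ and $B_j=\kappa_j\xi_j^{\ell_j}$, so $F$ no longer depends on $w$:
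\begin{equation}\label{eq:constant}
F(0,w)=v:=(v_1,\ldots,v_n,q_0),
\end{equation}
where $q_0$ is the value of $[Q/(2aR)]_+$ at $(a_0,b_0)$.

Along any ray $\dot p\to q_0$ by~\eqref{eq:system}, and therefore $q=(p-b_0)/t\to q_0$. So for small $t$ the rays with direction $\eta$ correspond exactly to the continuous solutions of
\begin{equation}\label{eq:integral}
w(t)=\int_0^1F\big((\tau t)^{1/N},w(\tau t)\big)\,\dd\tau
\end{equation}
with $w(0)=(\eta_1^{r_1},\ldots,\eta_n^{r_n},q_0)$. Such solutions are smooth for $t>0$, where they solve a smooth ODE. At $t=0$ equation~\eqref{eq:integral} reads $w(0)=v$, so the condition $\eta_j^{r_j}=v_j$ is necessary.

Conversely, assume this condition, and let $K$ be a small closed ball with centre $v$. By~\eqref{eq:constant}, for all small $\epsilon$ the function $F$ maps $[0,\epsilon^{1/N}]\times K$ into $K$ and satisfies $\|\partial_wF\|\le\frac12$ there. The right-hand side of~\eqref{eq:integral} is then a contraction of $C([0,\epsilon],K)$ in the supremum norm. Its fixed point gives the ray. Any other ray with direction $\eta$ has $w\in K$ on some interval $[0,\epsilon]$, and so agrees there with the fixed point. The last claim holds because $b(\lambda_j)\ne0$ for all $j$.
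\end{proof}

\emph{Continuation of the proof of Theorem~\ref{thm:main}.} The involution $\iota$ permutes the roots of $a_0$. We write $\iota(\alpha_j)=\alpha_{j^*}$, and $\ell_{j^*}=\ell_j$ since $b_0$ is real. Let $L_j$ be the differential of $\iota$ at $\alpha_j$, so that $L_{j^*}=L_j^{-1}$.

If $(a_t,b_t)$ is a ray with direction $\eta$, then $(a_t^*,b_t^*)$ solves~\eqref{eq:whitham} too, by Section~\ref{sec:whitham} and~\eqref{eq:equivariant}. The roots of $a_t^*$ are the points $\iota(\lambda_j)$. Hence $(a_t^*,b_t^*)$ is a ray with the direction $\eta^*$ given by $\eta^*_{j^*}=L_j\eta_j$. It follows from Lemma~\ref{lem:rays} that $L_j$ maps
$$Z_j=\{z\in\C\mid z^{r_j}=v_j\}$$
into $Z_{j^*}$. For each pair of indices $j\ne j^*$ we pick any $\eta_j\in Z_j$ and put $\eta_{j^*}=L_j\eta_j$. If $j=j^*$, then $\ell_j=0$ by assumption, so $Z_j$ is a single point $\eta_j$, which $L_j$ must fix. With this choice $\eta^*=\eta$. By uniqueness, the ray with direction $\eta$ is real for small $t$.

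By~\eqref{eq:exact} the integral of $\omega$ around each marked point is constant for $t>0$. It is continuous at $t=0$, so the residues remain zero. The degrees of $a$ and $b$, the simplicity of the roots of $a$ and, for $\fb=1$, the inequality $a(0)b(0)\ne0$ persist for small $t$. Thus the ray stays in $\pol$, where the extension of $c$ agrees with the given map. By Lemma~\ref{lem:rays} it lies in $\ct$ for small $t>0$. Finally, $x_j^{r_j}/t\to\eta_j^{r_j}=v_j$.
\end{proof}

\begin{remark}
The assumption that $\iota$ fixes no common root enters only in the choice of $\eta$. At a common root with $j=j^*$ the map $L_j$ is a reflection of the regular polygon $Z_j$, and the proof requires a vertex on its axis. If $\ell_j$ is even, then the number of vertices is odd and such a vertex exists. So Theorem~\ref{thm:main} remains true if $\iota$ fixes common roots at which $b_0$ vanishes to even order.
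\end{remark}

\begin{thebibliography}{9}
\bibitem{FFM} H.~Flaschka, M.~G.~Forest and D.~W.~McLaughlin, \emph{Multiphase averaging and the inverse spectral solution of the Korteweg--de Vries equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 739--784.

\bibitem{GS} P.~G.~Grinevich and M.~U.~Schmidt, \emph{Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations}, Physica D \textbf{87} (1995), 73--98.

\bibitem{HOS} N.~Hasse, R.~Ogilvie and M.~U.~Schmidt, \emph{A new invariant for doubly periodic solutions of the sinh-Gordon equation}, arXiv:2610.39935.

\bibitem{HKS1} L.~Hauswirth, M.~Kilian and M.~U.~Schmidt, \emph{Properly embedded minimal annuli in $\mathbb{S}^2\times\mathbb{R}$}, arXiv:1210.5953.

\bibitem{HKS} L.~Hauswirth, M.~Kilian and M.~U.~Schmidt, \emph{Singularities of Whitham flows for hyperelliptic spectral curves}, arXiv:1709.02330.

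\bibitem{KMM} B.~Konopelchenko, L.~Mart\'inez Alonso and E.~Medina, \emph{Hodograph solutions of the dispersionless coupled KdV hierarchies, critical points and the Euler--Poisson--Darboux equation}, arXiv:1003.2892.

\bibitem{K} I.~M.~Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. \textbf{47} (1994), 437--475.

\bibitem{O} R.~Ogilvie, \emph{Whitham deformations of nodal spectral curves of the sinh-Gordon equation}, arXiv:2610.40197.

\bibitem{W} G.~B.~Whitham, \emph{Non-linear dispersive waves}, Proc. Roy. Soc. London Ser. A \textbf{283} (1965), 238--261.
\end{thebibliography}
\end{document}
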